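# The number of relations in presentations of punctured mapping class groups as quotients of Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labruère and Paris presented the mapping class group of a surface of genus $g\ge1$, with $r+1$ boundary components and $n$ punctures, as the quotient of an Artin group by about $r^3/6$ relations. We determine the least possible number of relations, exactly if $g\le 2$ or $r\le 4g^2-2g-6$, and to within $4$ in all other cases. We also reduce their five relations for closed surfaces to four, which is optimal. If every Artin group whose generators map to Dehn twists or braid twists is allowed, the least number of relations has order $r$ for fixed $g\ge2$, and order $r^2$ for $g=1$.

## 1 Introduction

Let $F_{g,b}$ be a compact connected oriented surface of genus $g\ge1$ with $b$ boundary components, and let $\mathcal P_n=\{P_1,\dots,P_n\}$ be a set of interior points. The *punctured mapping class group* $\mathcal M(F_{g,b},\mathcal P_n)$ consists of the isotopy classes of orientation-preserving homeomorphisms that preserve $\mathcal P_n$ and are the identity on the boundary. We omit $\mathcal P_n$ when $n=0$.

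For a finite Coxeter graph $\Gamma$, with the label $\infty$ allowed, $A(\Gamma)$ denotes its *Artin group*. If a set $X$ of vertices spans a connected subgraph of finite type, $\Delta(X)$ denotes the *fundamental element* of the subgroup generated by $X$. We call an epimorphism from $A(\Gamma)$ to a punctured mapping class group *geometric* if it sends each vertex to a Dehn twist or a braid twist. Its *number of relations* is the least number of normal generators of its kernel.

Building on Hatcher and Thurston [HT], Wajnryb [Wa] obtained a geometric epimorphism onto $\mathcal M(F_{g,1})$ with two relations, and Matsumoto [Ma] expressed these through fundamental elements. Labruère and Paris [LP] extended Matsumoto's theorem to $\mathcal M(F_{g,r+1},\mathcal P_n)$ and to $\mathcal M(F_{g,0},\mathcal P_n)$. Their list of relations has length cubic in $r$, as does the list of star relations of Gervais [Ge]. Recent work such as [DL] and [DZ] still starts from the presentation of [LP]. I know of no shorter list for general $r$, and of no lower bounds of the kind proved here.

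In this paper we count the relations needed for the epimorphism of [LP] (Theorems 3.1 and 3.2). In genus one, half of the cubic family is necessary. In higher genus that family is redundant, and the answer is asymptotic to $r^2/(4g^2-2g-4)$. For $\mathcal M(F_{3,26})$, for example, the $2627$ relations of [LP] can be replaced by $27$, and by no fewer. For $g\ge3$ and large $r$, our upper and lower bounds differ by at most $4$, and I have not closed this gap. We also find the optimal order of growth in $r$ over all geometric epimorphisms (Theorem 3.3).

The upper bounds come from multiplying relators in such a way that each factor can be recovered from the product. The lower bounds come from equivariant homomorphisms from the kernel to small modules. Both strategies are familiar for finite groups (see [GKKL]). The special behavior of genus one parallels Bezrukavnikov's description of the Malcev Lie algebras of surface pure braid groups [Be].

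Subsection 2.1 recalls the presentations of [LP], and Subsection 2.2 removes redundant relations from them. Subsections 2.3 and 2.4 supply the tools for the upper and lower bounds. The three theorems are stated in Section 3 and proved in Subsections 3.1, 3.2 and 3.3.

## 2 Preliminaries

We write $a^f=f^{-1}af$, ${}^fa=faf^{-1}$ and $[a,b]=aba^{-1}b^{-1}$. We say that $a$ and $b$ *braid* if $aba=bab$. In that case $a^b=b^{a^{-1}}$.

### 2.1 The presentations of Labruère and Paris

Put $m=r$ if $n=0$, and $m=r+1$ if $n\ge1$. The graph $\Gamma_{g,r,n}$ consists of:

- a path $y_1,\dots,y_{2g-1}$ and, if $g\ge2$, a vertex $z$ joined to $y_3$;
- vertices $x_0,\dots,x_m$, each joined to $y_1$;
- isolated vertices $u_1,\dots,u_r$;
- if $n\ge2$, a path $v_1,\dots,v_{n-1}$, with $v_1$ joined to $x_m$ by an edge labelled $4$.

Set $A=A(\Gamma_{g,r,n})$ and $G=\mathcal M(F_{g,r+1},\mathcal P_n)$. Let $K$ be the kernel of the geometric epimorphism $A\to G$ of [LP].

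The vertices $x_i,y_k,z$ map to twists along nonseparating curves whose intersection pattern is given by the graph. The curves of $x_0,y_2,z$ bound a pair of pants. So do the curves of $x_{i-1},x_i$ together with the $i$-th boundary component, whose twist is the image of $u_i$. If $n\geq1$, the curves of $x_r,x_{r+1}$ bound an annulus whose only puncture is $P_1$. The $v_i$ map to braid twists.

Write $y=y_1$, and call the neighbors of $y$ *leaves*. They commute pairwise. For distinct leaves put
$$C(t,p,q,s)=[t,q^{ypsy}],\qquad \tau(p,q,s)=\Delta(p,q,s,y)\,\Delta^{-2}(p,s,y).$$
For $g\ge2$ and distinct $q,s$ among the $x_i$, put
$$B(q,s)=\Delta(q,s,y_1,y_2,y_3,z)\,\Delta^{-2}(s,y_1,y_2,y_3,z).$$
Each factor is central in its parabolic subgroup. Hence $\tau(p,q,s)$ commutes with $p,s,y$, and $B(q,s)$ commutes with $s,y_1,y_2,y_3,z$. We set $u_{r+1}=1$.

**Theorem 2.1** ([Ma]; [LP, Theorems 3.1, 3.2 and Proposition 3.7]). *(i) The group $G$ is the quotient of $A$ by the following relations.*

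- (R1) $\Delta^4(y_1,y_2,y_3,z)=\Delta^2(x_0,y_1,y_2,y_3,z)$, *if $g\ge2$.*
- (R2) $\Delta^2(y_1,\dots,y_5,z)=\Delta(x_0,y_1,\dots,y_5,z)$, *if $g\ge3$.*
- (R3) $C(x_k,x_j,x_i,x_{i+1})=1$ *for $0\le k<j<i<m$.*
- (R4) $C(y_2,x_j,x_i,x_{i+1})=1$ *for $0\le j<i<m$, if $g\ge2$.*
- (R5) $u_1=B(x_0,x_1)$, *if $g\ge2$ and $m\ge1$.*
- (R6) $u_{i+1}=B(x_i,x_{i+1})\,\tau(x_0,x_i,x_{i+1})^{-1}$ *for $1\le i<m$, if $g\ge2$.*
- (R7) $\Delta(x_r,x_{r+1},y,v_1)=\Delta^2(x_{r+1},y,v_1)$, *if $n\ge2$.*

*(ii) For $g\ge2$ and $n\ge1$, the group $\mathcal M(F_{g,0},\mathcal P_n)$ is obtained from the case $r=0$ by adding the relation* (R9) *$\xi=\xi'$, where*
$$\xi=x_0^{1-n}\Delta(x_1,v_1,\dots,v_{n-1}),\qquad \xi'=x_0^{3-2g}\Delta^2(z,y_2,\dots,y_{2g-1}).$$
*For $n=0$ the same holds with $\xi=x_0$.*

The relation called (R8) in [LP] is the instance of (R5) or (R6) that contains $u_{r+1}$. Let $h$ be the number of relations in (i) other than (R3) and (R4). Thus
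$$h=r+2+\min(n,2)\quad(g\ge3),\qquad h=r+1+\min(n,2)\quad(g=2).$$
For $g=1$, we have $h=1$ if $n\ge2$ and $h=0$ otherwise.

We record some standard facts for $g\ge2$. Regard $F_{g,1}$ as a neighborhood of the curves of $x_0,y_k,z$, with its one complementary disk filled in. It contains the Lickorish twists $z_1=x_0$, $z_2=z$, $z_3,\dots,z_g$. The curves of $z_i,y_{2i},z_{i+1}$ bound a pair of pants, and the pairs $\{z_i,y_{2i-1}\}$ lie in $g$ disjoint one-holed tori. Put
$$(t_1,\dots,t_{2g})=(z_1,\dots,z_g,y_1,y_3,\dots,y_{2g-1}).$$

**(F1)** Every permutation of the $t_j$ that preserves this partition into pairs is induced by a conjugation in $\mathcal M(F_{g,1})$, by the change of coordinates principle [FM, §1.3]. For $g=2$ this holds already in $A$, using $\Delta(x_0,y_1)$ and $\Delta(x_0,y_1,y_2,y_3,z)$.

**(F2)** Some $\varrho\in\mathcal M(F_{g,1})$ permutes the $t_j$ by conjugation and satisfies ${}^\varrho y_k=y_{k+2}$ for $k\le 2g-3$. To see this, arrange the handles in a circle, with the boundary around a point of the axis, and rotate by $2\pi/g$.

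**(F3)** Let $g\ge3$. A Dehn twist of $F_{g,1}$ that commutes with $x_1$ in $\mathcal M(F_{g,2})$ lies in the subgroup $\langle x_0,y_2,\dots,y_{2g-1},z,z_3\rangle$ of $\mathcal M(F_{g,1})$. Indeed, its curve misses the curve of $x_1$. Cutting $F_{g,1}$ along the arc in which it meets that curve gives $F_{g-1,2}$, and the listed twists are the generators of Theorem 2.1 for this surface. In particular, this applies to every $z_i$.

We represent all these mapping classes by fixed words in $x_0,y_k,z$, and so regard them as elements of $A$. Identities between them hold in every quotient of $A$ that satisfies (R1) and (R2). For $g\ge3$ put
$$Z_a=[z_3,x_a]\in K\qquad(1\le a\le m).$$

### 2.2 Relations of commutation

We begin with an observation valid in any group:
$$\text{if $a$ and $Ra$ both braid with $y$, and $R$ commutes with $y$, then $R=1$.}\tag{2.1}$$
Indeed, $RayRa=yRay=Ryay=Raya$.

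In the next lemma, the symmetry in (i) is [LP, Lemma 3.4], and (ii) is an algebraic form of the lantern relation, as in [Ge].

**Lemma 2.2.** *Let $C=C(t,p,q,s)$, $\tau=\tau(p,q,s)$ and $\Omega=ypsy$.*

*(i) The relation $C=1$ is invariant under rotation and reversal of $(t,p,q,s)$. It holds in any quotient of $A$ in which two cyclically consecutive entries are equal.*

*(ii) We have $q^\Omega\cdot q=q\cdot{}^\Omega q=\tau ps$ and $C=[t,\tau]$. In particular, $C$ commutes with $p$.*

*(iii) In any quotient of $A$ in which $C$ commutes with $y$, we have $C=1$.*

**Proof.** Conjugation by $y$ turns $C$ into $[y^t,y^{q^{-1}ps}]$. So $C=1$ says that $y$ commutes with $y^w$, where $w=psq^{-1}t^{-1}$. This condition is unchanged when $w$ is inverted. If $w=ab^{-1}$ for leaves $a,b$, it holds because $[y^{a^{-1}},y^{b^{-1}}]=[a,b]^y=1$. This proves (i).

We have $\Delta(p,s,y)=\Omega ps=ps\,\Omega$ and $\Delta(p,q,s,y)=q\Omega q\,\Delta(p,s,y)$ [LP, Proposition 2.9]. The latter is central in $\langle p,q,s,y\rangle$, which gives the first formula of (ii). The second follows because $t$ commutes with $p,q,s$.

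Finally, $t=C\cdot{}^\tau t$, and both $t$ and ${}^\tau t$ braid with $y$. So (iii) follows from (2.1). ∎

For distinct $q,s$ among the $x_i$, let $(\sigma_1,\dots,\sigma_5)=(s,y_1,y_2,y_3,z)$, stopping at $\sigma_2$ if $g=1$. Define $\alpha_k=\alpha_k(q,s)$ by
$$\alpha_1=qs^{-1},\qquad \alpha_{k+1}=\alpha_k^{\sigma_{k+1}\sigma_k}.$$
Thus $\alpha_3=q^{ysy_2y}\,y_2^{-1}$ and $\alpha_5=\alpha_3^\Theta$, where $\Theta=y_3y_2zy_3$. Part (i) of the next lemma is the familiar structure of Artin groups of type $D$ (compare [PV] and [LP, Lemma 3.5]).

**Lemma 2.3.** *(i) The element $\alpha_k\sigma_k$ braids with $\sigma_{k\pm1}$ and commutes with the other $\sigma_l$. Moreover,*
$${}^{\sigma_{k+1}}\alpha_k=\alpha_{k+1}^{-1}\alpha_k,\qquad {}^{\sigma_k}\alpha_{k+1}=\alpha_{k+1}\alpha_k .$$
*(ii) If $g\ge2$, then $B(q,s)=\alpha_5\alpha_3\alpha_1$.*

**Proof.** Put $q_k=\alpha_k\sigma_k$ and argue by induction on $k$. We have
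$$q_{k+1}=q_k^{\sigma_{k+1}\sigma_k}=\alpha_k\sigma_{k+1}\alpha_k^{-1}.$$
The second expression shows that $q_{k+1}$ braids with $\sigma_k$ and $\sigma_{k+2}$. The first shows that it commutes with $\sigma_l$ for $l=k+1$, $l\ge k+3$ and $l\le k-2$. For $l=k-1$, conjugate the commuting pair $(q_{k-1},\sigma_{k+1})$ by $\sigma_k\sigma_{k-1}\sigma_{k+1}\sigma_k$. The second expression also gives $\alpha_{k+1}=[\alpha_k,\sigma_{k+1}]$, from which both formulas of (i) follow.

Put $\eta_k={}^{\sigma_k\cdots\sigma_2}\alpha_1$. In this notation, [LP, Lemma 3.8(i)] reads
$$B(q,s)^{-1}=\eta_5^{-1}\eta_4\eta_3^{-1}\cdot{}^q\eta_2 .$$
By (i) we have ${}^q\eta_2=\alpha_2^{-1}$ and
$$\eta_3=\alpha_2^{-1}\alpha_3\alpha_1,\qquad \eta_4=\alpha_2^{-1}\alpha_4^{-1}\alpha_3\alpha_1,\qquad \eta_5=\alpha_2^{-1}\alpha_4^{-1}\alpha_5\alpha_3\alpha_1 .$$
Substitution gives (ii). ∎

For $g\ge2$, let $(p,q,s)$ denote the relation $C(y_2,p,q,s)=1$.

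**Lemma 2.4.** *Let $p,q,s,t$ be distinct elements among the $x_i$. The following hold in any quotient of $A$ that satisfies $(p,q,s)$.*

*(i) If $(p,s,t)$ holds, then $(p,q,t)$ and $(q,s,t)$ are equivalent, and they imply $C(t,p,q,s)=1$.*

*(ii) We have $B(q,s)B(p,q)=\tau(p,q,s)^2B(p,s)$.*

**Proof.** Put $\tau=\tau(p,q,s)$, $c={}^{ypsy}q$ and $w=y_2y_3\cdot ysy_2y$. Then
$$s^w=y_2,\qquad y^w=y_3,\qquad p^w=p^{ysy_2y},\qquad q^w=q^{ysy_2y}.$$
By the hypothesis and Lemma 2.2, both $\tau$ and $c$ commute with $y_2$ and $y_3$. Hence $\tau^w=\tau$. Since $c=y^{qp^{-1}s^{-1}y^{-1}}$, we also get
$$c^w=c^{ysy_2y}=y^{qp^{-1}y_2y}=p^{yqy_2y}.$$

By Lemma 2.2(i), the relations $(p,s,t)$, $(q,s,t)$ and $(p,q,t)$ say that $t$ commutes with $p^w$, $q^w$ and $c^w$, respectively. Let $S=\langle p,s,y,q\rangle=\langle p,s,y,c\rangle$. Given the first relation, each of the other two says that $t$ centralizes $S^w$. This subgroup contains $\tau^w=\tau$, which proves (i).

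Lemma 2.2(ii) gives $(qs^{-1})(cs^{-1})=\tau ps^{-1}$. Conjugating by $w$ and then by $\Theta$, we obtain
$$\alpha_k(q,s)\,\alpha_k(p,q)=\tau\,\alpha_k(p,s)\qquad(k=3,5).$$
For $k=1$ the same holds without the factor $\tau$.

The element $\alpha_3(p,q)$ commutes with $q$, and with $s$ by the hypothesis. The element $\alpha_5(p,q)$ commutes with $q,y_1,y_2$, and with $s$ because $\Theta$ does. So $\alpha_k(p,q)$ commutes with $\alpha_l(q,s)$ for $k>l$ in $\{1,3,5\}$. Since $\tau$ commutes with every $\alpha_k(p,s)$, part (ii) follows from Lemma 2.3(ii). ∎

For $g\ge2$, put $C_{ab}=C(y_2,x_0,x_a,x_b)$ for $1\le a<b\le m$. Put also $B_a=B(x_0,x_a)$ and
$$E_1=u_1^{-1}B_1,\qquad E_a=u_a^{-1}\,\tau(x_0,x_{a-1},x_a)\,B_aB_{a-1}^{-1}\quad(2\le a\le m).$$

**Proposition 2.5.** *For $g\ge2$, the group $K$ is normally generated by the relators of* (R1), (R2), (R7), *the elements $E_1,\dots,E_m$, and the $C_{ab}$ with $b\ge a+2$.*

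**Proof.** The family (R4) implies $(x_i,x_j,x_k)$ for all $i<j<k$. This follows by induction on $k$, applying Lemma 2.4(i) to $(x_i,x_j,x_{k-1},x_k)$. The family of all relations $C_{ab}=1$ implies the same, by Lemma 2.4(i) applied to $(x_0,x_i,x_j,x_k)$. So the two families are equivalent, and by the same lemma they imply (R3).

The generator $y_2$ commutes with every $u_a$ and every $B(q,s)$. Hence both $E_a=1$ and the instance $i=a-1$ of (R6) force $y_2$ to commute with $\tau(x_0,x_{a-1},x_a)$. That is, each implies $C_{a-1,a}=1$. By Lemma 2.4(ii) and the centrality of $u_a$, these two relations are therefore equivalent. ∎

### 2.3 Products of relators

Let $t_1,\dots,t_{2g}$ be elements of a group, and let $l<k$ be indices such that $t_k$ and $t_l$ commute. We say that a commutator $[\alpha,\beta]$ has *type $(k,l)$* if:

- $\alpha$ braids with $t_k$ and commutes with $t_j$ for all $j\ne k$;
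- $\beta$ braids with $t_l$ and commutes with $t_j$ for all $j>l$.

**Lemma 2.6.** *Let $R_1,\dots,R_N$ be commutators of distinct types, listed in increasing lexicographic order. Let $E$ commute with $t_k$ for every type $(k,l)$ that occurs. If $ER_1\cdots R_N=1$, then all the factors are trivial.*

**Proof.** By induction, it suffices to show that $R_N=[\alpha,\beta]$ is trivial. Let its type be $(k,l)$, and put $t=t_k$, $s=t_l$.

The element $E$ and the factors with first index less than $k$ commute with $t$. The other factors before $R_N$ commute with $s$. So $[\beta,\alpha]=VU$, where $V$ commutes with $t$ and $U$ commutes with $s$. Therefore $s$ commutes with
$$t^U=t^{[\beta,\alpha]}=t^{\alpha\beta^{-1}\alpha^{-1}}.$$
Equivalently, $t^\alpha$ commutes with $s^{\alpha\beta}=s^\beta$. But $t^\alpha={}^{st}\alpha$ and $s^\beta={}^{st}\beta$, so $\alpha$ and $\beta$ commute. ∎

### 2.4 Foldings

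By the Birman exact sequence,
$$G^*=\mathcal M(F_{g,1},\mathcal P_1)=\pi\rtimes\mathcal M(F_{g,1}),$$
where $\pi=\pi_1(F_{g,1})$ is free of rank $2g$. Let $\gamma_j$ be the terms of its lower central series. Put $H=\pi/\gamma_2$, so that $\gamma_2/\gamma_3=\Lambda^2H$. A bar denotes the class in $H$.

In $G^*$, write $p,q$ for the generators $x_0,x_1$, and put $\alpha_k=\alpha_k(q,p)\in\pi$. The complement $\mathcal M(F_{g,1})$ is generated by $p,y_k,z$. Up to sign, $\bar\alpha_1,\bar\alpha_2,\bar\alpha_3$ are the classes of the curves of $p,y_1,y_2$.

Let $\varepsilon=(\varepsilon_0,\dots,\varepsilon_m)\in\{0,1\}^{m+1}$, with $\varepsilon_0=0$ if $g\ge2$. The *folding* $\varphi_\varepsilon:A\to G^*$ sends $x_i$ to $p$ if $\varepsilon_i=0$ and to $q$ if $\varepsilon_i=1$. It preserves the $y_k$ and $z$, and kills the $u_i$ and $v_i$. Write $\varphi_\varepsilon(w)=P_w(\varepsilon)\varphi_0(w)$ with $P_w(\varepsilon)\in\pi$. Then
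$$P_{ww'}=P_w\cdot{}^{\varphi_0(w)}P_{w'},\qquad P_{x_i}(\varepsilon)=\alpha_1^{\varepsilon_i},\tag{2.2}$$
and $P_w=1$ for the other generators. In particular, $\bar P_w(\varepsilon)$ is linear in $\varepsilon$. We let $A$ act on each $\gamma_j/\gamma_{j+1}$ through $\varphi_0$. Every $\varphi_\varepsilon$ gives the same action.

**Lemma 2.7.** *(i) Let $g=1$. If $\varepsilon_k,\varepsilon_j,\varepsilon_i,\varepsilon_{i+1}$ alternate, then $\varphi_\varepsilon$ sends $C(x_k,x_j,x_i,x_{i+1})$ into $\gamma_3\setminus\gamma_4$. Otherwise it sends it to $1$.*

*(ii) Let $g\ge2$. Then $\varphi_\varepsilon(C_{ab})$ lies in $\gamma_2$, and its class is $\varepsilon_a(1-\varepsilon_b)\,\bar\alpha_3\wedge\bar\alpha_1$.*

*(iii) For every $g$, we have $\varphi_\varepsilon(K)\subset\gamma_2$.*

**Proof.** By Lemma 2.2(i), it suffices for (i) and (ii) to compute $C(q,p,q,p)$ and $C(y_2,p,q,p)$. The element $yp^2y$ commutes with $p$, and Lemma 2.3(i) gives
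$$\alpha^*:=\alpha_1^{yp^2y}=\alpha_2\alpha_1^{-1}\alpha_2^{-1}.$$
The two commutators are therefore $[\alpha_1,\alpha^*]=[\alpha_1,[\alpha_2,\alpha_1^{-1}]]$ and $[y_2,\alpha^*]=[\alpha_3^{-1},\alpha^*]$. This proves (i) and (ii).

The relator of (R7) is killed by $\varphi_0$, since $(pyp)^4=(py)^6$. By (2.2), the class of its image under $\varphi_\varepsilon$ lies in $\mathbb Z\bar\alpha_1+\mathbb Z\bar\alpha_2$. The relator commutes with $x_{r+1}$ and $y$, so this class is fixed by $p$ and $y$. It is therefore zero.

Now let $g\ge2$ and $\varepsilon=(0,\dots,0,1,\dots,1)$. The other relators all occur for $n\le1$. In that case $\varphi_\varepsilon$ factors through $G$: keep one hole or puncture as a puncture, and fill in the others. So these relators are killed. Such vectors span the space $\varepsilon_0=0$, and (iii) follows by linearity. ∎

## 3 The number of relations

Let $\mu=\mu(g,r,n)$ be the least number of normal generators of $K$. Define $D$ and $d$ as follows.

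| | $g=1$ | $g=2$ | $g\ge3$ |
|---|---|---|---|
| $D$ | $\binom m3$ | $\binom{m-1}2$ | $\binom m2-1$ |
| $d$ | $2$ | $4$ | $2g^2-g-2$ |

**Theorem 3.1.** *Let $r,n\ge0$. If $g\le2$, then*
$$\mu=\max\{h,\lceil D/d\rceil\}.$$
*If $g\ge3$, then*
$$\max\{h,\lceil D/d\rceil\}\le\mu\le\max\{h,\lceil D/d\rceil+4\},$$
*and $\mu=h$ whenever $m\le 2d-1$.*

For $g\ge3$, the lower bound gives $\mu>h$ as soon as $m\ge2d+4$.

**Theorem 3.2.** *Let $g\ge2$ and $n\ge1$. In the presentation of $\mathcal M(F_{g,0},\mathcal P_n)$, the relations* (R5) *and* (R9) *can be replaced by the single relation*
$$\xi=B(x_0,x_1)\,\xi'.$$
*The resulting number of relations is $2+\min(n,2)$ if $g\ge3$, and $1+\min(n,2)$ if $g=2$. It is the least possible for this epimorphism.*

Let $\nu=\nu(g,r,n)$ be the least number of relations among all geometric epimorphisms from Artin groups onto $G$.

**Theorem 3.3.** *For each $g$ there is $c_g>0$ such that, for all sufficiently large $r$ and all $n$,*
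$$c_1r^2\le\nu(1,r,n)\le\tbinom r2+1,\qquad c_g\,r\le\nu(g,r,n)\le 2r+4\quad(g\ge2).$$
*The upper bounds hold for all $r$.*

### 3.1 Proof of Theorem 3.1

Propositions 3.4 and 3.5 give the lower bounds, and Proposition 3.6 gives the upper bounds.

**Proposition 3.4.** *We have $\mu\ge h$. For $g\geq 2$ and $r=0$, the kernel of $A\to\mathcal M(F_{g,0},\mathcal P_n)$ also needs at least $h$ normal generators.*

**Proof.** The relator of (R7) has exponent sum $\pm2$ in the $v_i$, which settles $g=1$. Let $g\ge2$, and let $K$ denote either kernel. We show that $Y=(K/[A,K])\otimes\mathbb Q$ has dimension at least $h$.

**Assertion 1.** *The $E_a$ and the relator of* (R7) *are linearly independent in $Y$.*

Exponent sums in the $u_a$ and in the $v_i$ detect $E_1,\dots,E_r$ and (R7), and they vanish on $E_{r+1}$. It remains to show that $E_{r+1}\ne0$ in $Y$ when $n\ge1$.

Attach a nonzero tangent vector to each puncture. The mapping class group that permutes these vectors is an extension of the punctured mapping class group by $\mathbb Z^n$, with basis the twists around the punctures. Our epimorphism lifts to this extension. Lift Dehn twists to twists along the same curves, and lift braid twists by keeping the vectors parallel. The relation of label $4$ persists because $v_1x_mv_1$ preserves the curve of $x_m$.

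Summing coordinates gives a conjugation-invariant homomorphism $K\to\mathbb Z$. By Proposition 2.5 for $F_{g,r+2}$, the lift sends $E_{r+1}$ to the twist around $P_1$. This proves the assertion.

The retraction $A\to A_0=A(\Gamma_{g,0,0})$ sends each $x_i$ to $x_0$ and kills the $u_i$ and $v_i$. It kills the relator of (R7), and it kills the $E_a$ by Lemmas 2.2(ii) and 2.3(ii). By Theorem 2.1, it maps $K$ onto the kernel $K_0$ of $A_0\to G_0=\mathcal M(F_{g,b})$, where $b=1$ or $0$. So the next assertion completes the proof.

**Assertion 2.** *The space $Y_0=(K_0/[A_0,K_0])\otimes\mathbb Q$ has dimension at least $1$, and at least $2$ if $g\ge3$.*

We use rational homology. The mapping class group of a compact surface of genus at least $2$ has $H_1=0$, and $H_2(G_0)\ne0$ for $g\ge3$ (see [KS]). There is an exact sequence
$$H_2(A_0)\to H_2(G_0)\to Y_0\to H_1(A_0)=\mathbb Q\to0 .$$
It suffices to show that the first map vanishes for $g\ge3$.

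Since the graph is a tree, the $2$-cycles of the presentation complex of $A_0$ are spanned by the tori of commuting pairs of generators $x,x'$. Such a torus maps to $G_0$ through $\mathbb Z\times\mathcal M(F')$, where $F'$ is the surface cut along the curve of $x$. Its class there is the cross product of the classes of $x$ and $x'$. This vanishes because $F'$ has genus at least $2$. ∎

**Proposition 3.5.** *We have $\mu\ge D/d$.*

**Proof.** An equivariant homomorphism from $K$ to an $A$-module $V$ over a field is determined by its values on normal generators. Thus
$$\dim\operatorname{Hom}_A(K,V)\le\mu\dim V.$$
We may assume $m\ge3$. We exhibit $D$ independent homomorphisms to a module of dimension $d$.

*The case $g=1$.* Take $V=(\gamma_3/\gamma_4)\otimes\mathbb Q$, which has dimension $2$. Fix $0\le k<j<i<m$. A word of four binary digits specifies a vector $\varepsilon$ that is constant on each of $[0,k]$, $(k,j]$, $(j,i]$, $(i,m]$. Let $\psi_\varepsilon$ be the homomorphism from $K$ to the abelian group $\gamma_2/\gamma_4$ induced by $\varphi_\varepsilon$, and put
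$$\Psi_{kji}=\psi_{0101}+\psi_{1001}-\psi_{1101}-\psi_{0001}.$$

The four terms agree on the relator of (R7), and they send the relators of (R3) into $\gamma_3$. So they agree on all of $K$ modulo $\gamma_3$, and $\Psi_{kji}$ takes values in $\gamma_3/\gamma_4$.

For $f\in A$, the difference between $\psi_\varepsilon({}^fw)$ and ${}^{\varphi_0(f)}\psi_\varepsilon(w)$ is the bracket of $\bar P_f(\varepsilon)$ with the latter element. These four brackets cancel, because $\bar P_f$ is linear. So $\Psi_{kji}$ is equivariant.

By Lemma 2.7(i), only $\psi_{0101}$ contributes on (R3). The value of $\Psi_{kji}$ on $C(x_{k'},x_{j'},x_{i'},x_{i'+1})$ is nonzero exactly when $k'\le k<j'\le j$ and $i'=i$. This pattern is triangular, so the $\binom m3$ homomorphisms are independent.

*The case $g\ge2$.* Choose a prime $\ell$ dividing $g$, and let $\omega\in\Lambda^2H$ be the invariant symplectic bivector. The intersection form takes the value $\pm g$ on $\omega$. It therefore induces an invariant linear form on
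$$\tilde V=(\Lambda^2H\otimes\mathbb F_\ell)/\langle\omega\rangle .$$
Let $V$ be its kernel, which has dimension $2g^2-g-2$. A nonzero decomposable bivector remains nonzero in $\tilde V$, since $\omega$ has rank $2g\geq4$.

Let $\psi_\varepsilon\in\operatorname{Hom}_A(K,\tilde V)$ be induced by $\varphi_\varepsilon$. With $\delta_a$ the standard basis vectors, put
$$\psi_{ab}=\psi_{\delta_a}+\psi_{\delta_b}-\psi_{\delta_a+\delta_b}\qquad(1\le a<b\le m).$$
By Lemma 2.7(ii), $\psi_{ab}$ sends $C_{ab}$ to the nonzero element $\bar\alpha_3\wedge\bar\alpha_1$ of $V$, and it kills the other $C_{a'b'}$. It also kills every relator that omits $x_a$ or $x_b$. So for $b\ge a+2$ it takes values in $V$, by Proposition 2.5. This gives $\binom{m-1}2$ independent homomorphisms and settles $g=2$.

**Assertion.** *For $g\ge3$ there are $\chi_1,\dots,\chi_m\in\operatorname{Hom}_A(K,\tilde V)$ that kill the relators of* (R1) *and* (R2), *and such that $\chi_a(Z_b)\ne0$ exactly when $a=b$.*

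A framing of $F_{g,1}$ defines a cocycle $\kappa:\mathcal M(F_{g,1})\to H$. Its value on the twist along a curve $c$ is $\pm w(c)[c]$, where $w$ is the winding number. The winding numbers of the oriented boundary curves of a pair of pants add up to $\pm1$ (see [HJ], [Tr]).

The curves of the $y_k$ and $z$ form a basis of $H$, so we can choose the framing with $w=0$ on all of them. The curves of $p$ and $z_3$ then have winding number $\pm1$. Changing the sign of $\kappa$ if necessary, we have $\kappa(p)=\bar\alpha_1$.

Let $\mathfrak a$ be the augmentation ideal of $\mathbb Z\pi$. Let $M$ be the quotient of $\mathfrak a/\mathfrak a^3$ by the span of the elements $v\otimes v$ of $\mathfrak a^2/\mathfrak a^3=H\otimes H$. There is an exact sequence $0\to\Lambda^2H\to M\to H\to0$. Twist the action of $\mathcal M(F_{g,1})$ on $M$ by setting
$$f*\zeta=f\zeta+\kappa(f)\wedge f\bar\zeta ,$$
and let $A$ act through $\varphi_0$ and $*$.

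Assign the value $\zeta=\alpha_1-1$ to $x_a$, and $0$ to the other generators. We check that this defines a cocycle $A\to M$. Every generator other than $y$ fixes $\zeta$, so only the relation $x_ayx_a=yx_ay$ needs attention. It requires
$$\zeta+(py)*\zeta=y*\zeta .$$
Put $\alpha'={}^{py}\alpha_1$. Since $p$ and $q=\alpha_1p$ both braid with $y$, we have ${}^y\alpha_1=\alpha_1\alpha'$. Both sides of the required equation are then equal to $(\alpha_1-1)+(\alpha'-1)+\bar\alpha_1\wedge\bar\alpha'$.

The projection of this cocycle to $H$ is $w\mapsto\bar P_w(\delta_a)$, which vanishes on $K$. So the cocycle restricts to an equivariant homomorphism $K\to\Lambda^2H$. Let $\chi_a$ be its reduction to $\tilde V$. It kills every relator that omits $x_a$, and
$$\chi_a(Z_a)=z_3*\zeta-\zeta=\kappa(z_3)\wedge\bar\alpha_1\ne0 .$$
This proves the assertion.

The foldings kill every $Z_a$. Hence the $\psi_{ab}$ and the $\chi_a$ span a space of dimension $\binom{m+1}2$. An element of this space takes values in $V$ if its composite with $\tilde V\to\mathbb F_\ell$ vanishes. That composite kills the relators of (R1) and (R2). It also kills the $C_{ab}$, which lie in $[A,K]$ by Lemma 2.2(iii).

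There remain at most $m+1$ linear conditions, coming from the $E_a$ and (R7). Therefore
$$\dim\operatorname{Hom}_A(K,V)\ge\tbinom{m+1}2-m-1=D.\qquad∎$$

**Proposition 3.6.** *The upper bounds of Theorem 3.1 hold.*

**Proof.** If $m\le2$, then $\mu\le h$ by Theorem 2.1 and Proposition 2.5. Assume $m\ge3$.

*The case $g=1$.* Let $C=C(t,p,q,s)$ and $C'$ be two relators of (R3). Let $E$ be either $1$ or the conjugate of the relator of (R7) by $\Delta(x_m,p,y)$. In both cases $E$ commutes with $p$ and $y$. Consider the single relation
$$(EC)^{pyp}\,C'=1 .$$
Since $EC$ commutes with $p$, the first factor commutes with $y$. So $C'$ commutes with $y$, and $C'=1$ by Lemma 2.2(iii). Then $C=E^{-1}$ commutes with $y$, so $C=E=1$. Grouping the relators of (R3) in pairs gives the bound.

*The case $g\ge2$.* We use relators of the form
$$W=E\,X_2\cdots X_{g-1}\prod_{(k,l)}R_{kl}.\tag{3.1}$$
The product is taken in lexicographic order over the pairs $1\le l<k\le2g$ with $k-l\ne g$. Besides $E$, this word has $(g-2)+(2g^2-2g)=d$ *places*. Each place is either left empty or filled in one of the following ways.

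**(a) Putting $C_{ab}$ in the place $R_{kl}$.** Let $\phi=\Delta(x_0,x_a,y)$ and
$$\alpha=(\alpha_5(x_0,x_a)\,z)^\phi,\qquad \beta=x_b^\phi .$$
By (F1), choose $f$ permuting the $t_j$, with ${}^fy_3=t_k$ and ${}^fy_1=t_l$. Set $R_{kl}={}^f[\alpha,\beta]$. Since $\Theta$ commutes with $x_b$, Lemma 2.2(i) shows that $R_{kl}$ has the same normal closure as $C_{ab}$.

**(b) Putting $C_{ab}$ in the place $X_i$.** With $\tau=\tau(x_0,x_a,x_b)$, set $X_i=[\varrho^{i-1},\tau]$. The relation $C_{ab}=1$ makes $\tau$ commute with $x_0$, $z$ and all the $y_k$. It therefore implies $X_i=1$.

**(c) Putting $Z_a$ in a place $R_{kl}$ with $l>g$.** We call these $e=\binom g2$ places *special*. Choose $f$ permuting the $t_j$ and preserving $\{y_1,y_3,\dots,y_{2g-1}\}$, with ${}^fy_5=t_k$ and ${}^fy_1=t_l$. Set $R_{kl}={}^fZ_a$.

**Assertion.** *Let $Q$ be a quotient of $A$. If $g\ge3$, assume that $Q$ satisfies* (R1), (R2), *and $Z_a=Z_b=1$ for every $C_{ab}$ put in $W$. Assume that, in $Q$, the element $E$ commutes with $t_k$ for every filled place $R_{kl}$, and with $y_{2i}$ for every filled place $X_i$. If $W=1$ in $Q$, then $E$ and all the relators put in $W$ are trivial in $Q$.*

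By (F3), the relation $Z_a=1$ makes $x_a$ commute with all the $z_i$. In case (a), consider the list $(x_a,t_2,\dots,t_{2g})$, which conjugation by $\phi$ carries to $(t_1,\dots,t_{2g})$. By Lemma 2.3(i), the element $\alpha_5(x_0,x_a)z$ braids with $y_3$ and commutes with the rest of this list. The element $x_b$ braids with $y_1$ and commutes with the rest. So $R_{kl}$ has type $(k,l)$. It also has type $(k,l)$ in case (c), because $x_a$ commutes with $y_3,y_5,\dots$.

In case (b), $\tau$ commutes with all the $t_j$ and with $y_k$ for $k\ge3$. By (F2), $X_i$ then commutes with all the $t_j$, and with $y_{2i'}$ for $i'>i$. Lemma 2.6 now shows that all the $R_{kl}$ are trivial and that $EX_2\cdots X_{g-1}=1$.

Let $X_i=[\varrho^{i-1},\tau]$ be the last filled place in this product. Then $y_{2i}$ commutes with the earlier factors and with $\tau$, hence with ${}^{\varrho^{i-1}}\tau$. So $y_2$ commutes with $\tau$. This is the corresponding relation $C_{ab}=1$, and it gives $X_i=1$. Descending induction proves the assertion.

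If $g=2$, the $E_a$ and the relators of (R1) and (R7) commute in $A$ with $t_2,t_3,t_4$. So each of them can serve as $E$. Distribute these $h$ relators, and the $D$ relators $C_{ab}$ with $b\ge a+2$, among $\max\{h,\lceil D/4\rceil\}$ words (3.1). This proves the bound for $g=2$.

Now let $g\ge3$, and put $N=\max\{h,\lceil D/d\rceil+4\}$ and $J=\lceil m/e\rceil$. We impose (R1), (R2) and $N-2$ relations $W_j=1$ of the form (3.1), filled as follows.

- The factor $E$ of $W_j$ is $E_j$ for $j\le m$. It is the relator of (R7) for $j=m+1$ if $n\ge2$, and it is $1$ otherwise.
- For $j\le J$, the special places of $W_j$ are reserved for the $Z_a$ with $(j-1)e<a\le je$.
- The $C_{ab}$ with $b\ge a+2$ are put, in order of increasing $b$, in the unreserved places of $W_3,W_4,\dots$.

There is enough room, because the number of these unreserved places is
$$(N-4)d-\max(J-2,0)\,e\ \ge\ D-(m-2)=\tbinom{m-1}2 .$$

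We claim that every $C_{ab}$ put in $W_j$ has $b\le(j-1)e$. This is clear for $j>J$. For $3\le j\le J$, the words $W_3,\dots,W_j$ have $(j-2)(d-e)$ unreserved places. The number of relators with $b\le(j-1)e$ is
$$\tbinom{(j-1)e-1}2\ \ge\ (j-2)(2e-1)(e-1)\ \ge\ (j-2)(d-e),$$
since $d-e=3e+g-2$ and $e\ge g\ge3$. The claim follows.

Apply the assertion to $W_1,W_2,\dots$ in turn. The word $W_1$ uses only special places, and $E_1$ commutes in $A$ with $y_1,y_3,\dots,y_{2g-1}$. So the assertion applies to $W_1$.

When we reach $W_j$ with $j\ge2$, we know that $Z_a=1$ for all $a\le(j-1)e$. This covers every $x_a$ that occurs in $E$ or in a relator $C_{ab}$ put in $W_j$. So $E$ commutes with $t_2,\dots,t_{2g}$ and with $y_k$ for $k\ge5$. It remains to see that $E$ commutes with $y_4$. For this it suffices to show that $Z_a=1$ makes $B_a$ commute with $y_4$.

We have $B_a=\alpha_5\alpha_3\alpha_1$ with $\alpha_k=\alpha_k(x_0,x_a)$, and $y_4$ commutes with $\alpha_1$, $\alpha_3$ and $z$. Moreover,
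$$\alpha_5z=x_a^f,\qquad f=y^{-1}x_0^{-1}y_2y\,\Theta .$$
Thus $y_4$ commutes with $B_a$ exactly when the Dehn twist ${}^fy_4$ commutes with $x_a$. For $a=1$ this holds in $\mathcal M(F_{g,2})$, by (R5). By (F3), ${}^fy_4$ therefore lies in $\langle x_0,y_2,\dots,y_{2g-1},z,z_3\rangle$, which $x_a$ centralizes once $Z_a=1$.

So our $N$ relators, which all lie in $K$, imply those of Proposition 2.5. Hence $\mu\le N$.

Finally, $D=(m-2)(m+1)/2$. If $3\le m\le2d-1$, then $\lceil D/d\rceil+4\le m+2\le h$, so $\mu=h$. ∎

### 3.2 Proof of Theorem 3.2

Impose (R1), (R2), (R7) and $\xi=B_1\xi'$. By Theorem 2.1, the subgroups $\langle x_0,x_1,y,v_1,\dots,v_{n-1}\rangle$ and $\langle x_0,y_1,\dots,y_{2g-1},z\rangle$ of the quotient are images of $\mathcal M(F_{1,1},\mathcal P_n)$ and $\mathcal M(F_{g,1})$.

In these groups, $\xi$ and $\xi'$ respectively are Dehn twists along curves that meet the curve of $y$ once [LP, Proposition 2.12]. So both braid with $y$. Since $B_1$ commutes with $y$, (2.1) gives $B_1=1$ and $\xi=\xi'$. These are (R5) and (R9).

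Minimality is Proposition 3.4. ∎

### 3.3 Proof of Theorem 3.3

*Upper bounds.* Let $g\ge2$. By Lemma 2.2(i), the relations (R4) say that the Dehn twist $x_{i+1}^{yx_iy_2y}$ commutes with $x_j$ for $j<i$. For $1\le i<m$, add a vertex $w_i$ that commutes with $x_0,\dots,x_{i-1}$, all its other labels being $\infty$. Add also the relation $w_i=x_{i+1}^{yx_iy_2y}$.

Then (R4) follows from the Artin relations, and (R3) follows from (R4), as in the proof of Proposition 2.5. We have used $h+\max(m-1,0)\le2r+4$ relations.

For $g=1$, add in the same way a vertex for each $x_i^{yx_jx_{i+1}y}$ with $1\le j<i<m$, commuting with the $x_k$ for $k<j$. Together with (R7), this uses at most $\binom r2+1$ relations.

*Lower bounds.* Implied constants below depend only on $g$. Let $G_0=\mathcal M(F_{g,r+1})$. For a set $\mathcal C$ of pairwise non-isotopic homotopically nontrivial simple closed curves, let $A(\mathcal C)$ be the Artin group with label $2$, $3$ or $\infty$ according as two curves have intersection number $0$, $1$ or more.

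**Assertion 1.** *For some finite $\mathcal C$, the group $G_0$ is the quotient of $A(\mathcal C)$ by $k=\nu+2$ relations.*

Forgetting the punctures is compatible with the retraction $A\to A(\Gamma_{g,r,0})$ that kills the $v_i$ and sends $x_{r+1}$ to $x_r$. By Theorem 2.1, this retraction maps kernel onto kernel. So the kernel of $G\to G_0$ is normally generated by $v_1$ and $x_r^{-1}x_{r+1}$, when these exist.

Compose an optimal geometric epimorphism with $G\to G_0$. Each generator maps to a Dehn twist or to $1$. Two distinct Dehn twists generate $\mathbb Z^2$, the braid group on three strands, or a free group of rank two, according to their intersection number [FM, §3.5]. So the composite factors through an epimorphism onto some $A(\mathcal C)$. This proves the assertion.

Write $\mathcal C=\mathcal N\sqcup\mathcal S$, where $\mathcal N$ consists of the nonseparating curves.

**Assertion 2.** *We have $|\mathcal N|\le 2gk+r+2g+1$. Also $|\mathcal S|\le k$ if $g\ge2$, and $|\mathcal S|\le k+r+1$ if $g=1$.*

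Each separating curve contributes a free summand to the abelianization of $A(\mathcal C)$. The abelianization of $G_0$ has rank $0$ if $g\ge2$, and rank at most $r+1$ if $g=1$. This bounds $|\mathcal S|$.

For $\lambda\in\mathbb Q^{\mathcal N}$, let $\mathcal S$ act trivially on $H\otimes\mathbb Q$, and let $c\in\mathcal N$ act by
$$v\mapsto v+(\langle v,[c]\rangle+\lambda_c)[c].$$
The commutation relations of $A(\mathcal C)$ clearly hold. The braid relations hold because the two maps involved have a common fixed point. Each of the $k$ relators acts by a translation that depends linearly on $\lambda$. So on a subspace of codimension at most $2gk$ we obtain actions of $G_0$.

In such an action, every nonseparating twist acts by a map of the displayed form, by conjugacy. Each $u_i$ acts as the translation by an invariant vector, hence trivially. The action, and with it $\lambda$, is therefore determined by the constants attached to the $x_i,y_j,z$. There are at most $r+2g+1$ of these, and they depend linearly on $\lambda$. This proves the assertion.

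From now on, $A$ and $K$ refer to $\Gamma_{g,r,0}$, and $\varepsilon_0=0$. Lift the twist along each $c\in\mathcal C$ to an element $\tilde c\in A$, taking a conjugate of $y$ if $c\in\mathcal N$. Then $K$ is normally generated by:

- the *pair relators*, that is, the Artin relators of $A(\mathcal C)$ evaluated on the lifts;
- the $k$ further relators, evaluated on the lifts;
- $O(r)$ relators expressing the generators of $A$ as words in the lifts.

Put $j_0=3$ if $g=1$, and $j_0=2$ otherwise. The rational Malcev Lie algebra of $\pi/\gamma_{j_0+1}$ is free nilpotent. Fix a homogeneous basis of it. For $w\in A$, let $L_j(w)$ be the span of the coordinates of weight $j$ of $\log P_w(\varepsilon)$, regarded as functions on $\{0,1\}^r$. Let $\Pi_j$ be the space of polynomial functions of degree at most $j$ on this cube.

Formula (2.2) and the Baker–Campbell–Hausdorff formula give the following.

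$(*)$ *If $w$ is a word in $w_1,w_2,\dots$, then each element of $L_j(w)$ is a linear combination of products of coordinates of the $\log P_{w_i}$, of total weight at most $j$.*

In particular, $L_j(w)\subset\Pi_j$. By Lemma 2.7, $P_w$ takes values in $\gamma_{j_0}$ for $w\in K$. The space $T=\sum_{w\in K}L_{j_0}(w)$ is therefore spanned by the contributions of any set of normal generators. The relators other than the pair relators contribute dimension $O(k+r)$.

*The case $g=1$.* The triangular pattern in the proof of Proposition 3.5 gives $\dim T\ge\binom r3$. In a product of three coordinates of weight one, taken from two curves, two come from the same curve. So by $(*)$, the pair relators contribute a subspace of
$$\Pi_2+\sum_{c\in\mathcal C}\Big(L_3(\tilde c)+\Pi_1\cdot\big(L_2(\tilde c)+L_1(\tilde c)^2\big)\Big).$$
By Assertion 2, this space has dimension $O(r^2+rk)$. Hence $k\ge c\,r^2$ for some $c>0$ and all large $r$.

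*The case $g\ge2$.* By Lemma 2.7(ii), $T+\Pi_1=\Pi_2$. For $c\in\mathcal N$, the element $\tilde c$ is conjugate to $y$, so $\bar P_{\tilde c}$ takes values in $\mathbb Z[c]$. In particular, $\dim L_1(\tilde c)\le1$.

Choose $\mathcal I\subset\mathcal N$, of size at least $4^{-g}|\mathcal N|$, whose curves all have the same class in $H/2H$. Let $L=\sum_{c\in\mathcal C\setminus\mathcal I}L_1(\tilde c)$. By Assertion 2, the codimension $s$ of $L$ in the space of linear forms satisfies
$$s\ge4^{-g}r-4gk-2g-1 .$$

We claim that the pair relators contribute a subspace of
$$\Pi_1+L\cdot\Pi_1+\sum_{c\in\mathcal C}\big(L_2(\tilde c)+L_1(\tilde c)^2\big).$$
This follows from $(*)$ unless both curves lie in $\mathcal I$. In that case they cannot meet once, so they are disjoint. Disjoint curves that are homologous modulo $2$ in the capped surface are homologous there up to sign. All terms of weight one then lie on a single line, fixed by both twists. Their brackets vanish, and the claim follows.

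Consequently $\Pi_2/(\Pi_1+L\cdot\Pi_1)$ has dimension $O(k+r)$. On the other hand, its dimension is at least
$$\tbinom r2-\Big(\tbinom{r+1}2-\tbinom{s+1}2\Big)=\tbinom{s+1}2-r .$$
For large $r$, these two estimates are incompatible with $k\le4^{-g}r/(8g)$. Since $k=\nu+2$, the theorem follows. ∎
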